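# Energy equality for Navier–Stokes beyond Type I, and its failure a power of a logarithm later

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leslie and Shvydkoy proved that the energy equality survives a first blow-up time $T$ if $\|u(t)\|_\infty\lesssim (T-t)^{-1/2}$. We prove that $\|u(t)\|_\infty\lesssim (T-t)^{-1/2}|\log(T-t)|^{1/2}$ suffices, without a force or with any force in $L^1_tL^2_x$. In that class of forces the result is optimal up to the power of the logarithm. We construct a Leray–Hopf solution, smooth before $T$ and with an arbitrarily small force in $L^1_tL^2_x$, that satisfies $\|u(t)\|_\infty\lesssim (T-t)^{-1/2}|\log(T-t)|^{\Lambda}$ and loses all its energy at the instant $T$. A variant concentrates all its energy at one point.

## 1. Introduction

We consider
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{on }\mathbb R^3,\tag{1}$$
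with $f$ in the classical class $L^1(0,T;L^2)$. A *weak solution* is a distributional solution $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$. The energy equality on $[s,t]$ reads
$$\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2=\|u(s)\|_2^2+2\int_s^t\langle f,u\rangle .\tag{E}$$

### Previous results

For $f=0$, Leslie and Shvydkoy [LS] proved (E) at a first blow-up time under the Type I bound $\|u(t)\|_\infty\le C(T-t)^{-1/2}$. Cheskidov and Luo [CL1] proved (E) for weak solutions in a family of weak-in-time spaces that includes $L^{2,\infty}_tB^0_{\infty,\infty}$. Their result covers the rates $\|u(t)\|_r\le C(T-t)^{-(1/2-1/r)}$ for $r>4$. Tan and Yin [TY] treated $L^{2,\infty}_tBMO$, also locally.

In the other direction, Cheskidov and Luo [CL2] constructed an energy jump with $f\in L^{2-\varepsilon}_tH^{-1}_x$. That class lies outside the Leray–Hopf theory, and their regularity statement misses the positive criteria by a power. The forced blow-ups of Galdi and Gazzola [GG] satisfy (E). In the blow-up with smooth force announced in [O], the energy of the collapsing core tends to zero. See [PG] for this point and for a recent account of the problem.

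### New results

**Theorem A.** *Let $u$ be a weak solution on $[0,T]$ that satisfies (E) on $[0,t]$ for every $t<T$. Put*
$$R(t)=\int_t^T\min\big\{\|u(s)\|_3^3,\ \|u(s)\|_{\dot B^0_{\infty,\infty}}\big\}\,ds .$$
*If $\int_0^TR(t)^{-2}dt=\infty$, then (E) holds on $[0,T]$ and $u(t)\to u(T)$ strongly in $L^2$. In particular this is so if, for some $3\le r\le\infty$ and all $t$ near $T$,*
$$\|u(t)\|_r\le C\left(\frac{|\log(T-t)|}{T-t}\right)^{\frac12-\frac1r}.\tag{2}$$

The next theorem needs no regularity before $T$.

**Theorem B.** *Let $u$ be any weak solution on $[0,T]$. Put $G(\tau)=\sup_{|I|\le\tau}\int_I\|u(t)\|_{\dot B^0_{\infty,\infty}}dt$, the supremum being over measurable $I\subset[0,T]$. If $\int_0^TG(\tau)^{-2}d\tau=\infty$, then (E) holds for all $0\le s<t\le T$.*

The $L^{2,\infty}_tB^0_{\infty,\infty}$ and $L^{2,\infty}_tBMO$ conditions give $G(\tau)\lesssim\sqrt\tau$. Theorem B allows $G(\tau)\lesssim\sqrt{\tau|\log\tau|}$.

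Our main result shows that little more can be true.

**Theorem C.** *There is an absolute constant $\Lambda$ with the following property. For every $\varepsilon>0$ there are $T>0$ and a solution $(u,p,f)$ of (1), smooth on $\mathbb R^3\times[0,T)$ and supported in a fixed compact subset of $\mathbb R^3$, such that*
$$\|f\|_{L^1_tL^2_x}\le\varepsilon,\qquad u\in L^\infty_tL^2_x\cap L^2_tH^1_x,$$
$$\|u(t)\|_2\to1\quad\text{and}\quad u(t)\rightharpoonup0\quad\text{as }t\uparrow T.$$
*In addition, any one of the following can be arranged, with the bounds holding for $t$ near $T$.*

* **(a)** $\|u(t)\|_\infty\le C(T-t)^{-1/2}|\log(T-t)|^\Lambda$.
* **(b)** *The measures $|u(t)|^2dX$ converge to a Dirac mass, and* $\|u(t)\|_\infty\le C(T-t)^{-3/5}|\log(T-t)|^\Lambda$.
* **(c)** *For a prescribed $\gamma>1/2$, one has $\|u(t)\|_\infty\le C(T-t)^{-\gamma}$ and $f\in L^q_tL^2_x$ for some $q>1$.*

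Extend $u$ and $f$ by zero for $t\ge T$. Then $u$ is a Leray–Hopf solution whose energy inequality is strict whenever $s<T\le t$. To my knowledge, this is the first such example with a force in $L^1_tL^2_x$.

By (a) and interpolation with $L^2$, the power of $T-t$ in (2) is optimal in this class for every $3\le r\le\infty$. In (b), $3/5$ is the exponent at which the local dimension bound of [LS] stops excluding atoms.

I do not determine the optimal power of the logarithm. Theorem C also does not decide whether (E) can fail for $f=0$ or for $f\in L^2_tH^{-1}_x$.

### The construction and its sources

A thin plate of fluid moving edgewise through fluid at rest almost solves the Euler equations, and it can be reshaped in flight. We show that a negligible force can also transfer the energy of a plate to a quarter of its mass, which doubles the speed. Iteration concentrates the energy. All derivative bounds are polynomial in the inverse tolerance, and this makes viscosity negligible at only a logarithmic cost.

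The idea of steering parallel flows with small forces, by rearranging and colliding layers, is due to Shnirelman [S]. We use no result of [S], since we need polynomial bounds and compact support. Treating one velocity component as a passive scalar is a standard device; see for example [BD]. The self-replicating design follows Tao [T]. The choice of an almost one-dimensional concentration set follows the heuristics of [CL1].

Section 2 uses a flux commutator in the spirit of [CCFS]. An enstrophy bound for the radius of an atom, related to the proof of Theorem A, is sketched in [PG].

## 2. Proofs of Theorems A and B

Fix a smooth radial $\phi$ with $0\le\phi\le1$, $\phi=1$ on $|\xi|\le1$ and $\phi=0$ on $|\xi|\ge2$. Let $M_\lambda$ be the Fourier multiplier with symbol $\phi(\xi/\lambda)$. Put
$$B(a,b,c)=\int(a\cdot\nabla b)\cdot c,\qquad E_\lambda=\langle M_\lambda u,u\rangle,\qquad \Pi_\lambda=B(u,M_\lambda u,u).$$
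The equation gives $M_{2\lambda}u\in W^{1,1}(0,T;L^2)$. Hence, for all $s<t$,
$$E_\lambda(t)-E_\lambda(s)=2\int_s^t\big(\Pi_\lambda-\langle\nabla u,\nabla M_\lambda u\rangle+\langle f,M_\lambda u\rangle\big).\tag{3}$$

**Lemma 1.** *For divergence-free $u\in H^1$,*
$$|\Pi_\lambda|\le C\lambda\|u\|_3^3,\qquad |\Pi_\lambda|\le C\lambda\|u\|_{\dot B^0_{\infty,\infty}}\|u-M_{\lambda/8}u\|_2^2 .$$

*Proof.* The first bound follows from the inequalities of Hölder and Bernstein.

For the second, write $M=M_\lambda$, $l=M_{\lambda/8}u$ and $w=u-l$. We have $Ml=l$, and $B(a,b,b)=0$ for divergence-free $a$. Therefore
$$\Pi_\lambda=B(w,Mu,(1-M)w)+B(l,l,(1-M)w)+B(l,Mw,w).$$
The middle term vanishes because $l\cdot\nabla l$ has spectrum in $|\xi|\le\lambda/2$.

The last term equals $\frac12\langle[l\cdot\nabla,M]w,w\rangle$. If $k_\lambda$ is the kernel of $M$, the commutator has kernel $(l(X)-l(Y))\cdot\nabla k_\lambda(X-Y)$. Its norm on $L^2$ is therefore at most $C\|\nabla l\|_\infty$.

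Thus $|\Pi_\lambda|\le C(\|\nabla Mu\|_\infty+\|\nabla l\|_\infty)\|w\|_2^2$. Summing dyadic blocks bounds both gradients by $C\lambda\|u\|_{\dot B^0_{\infty,\infty}}$. ∎

*Proof of Theorem A.* By (E) before $T$, the number $d=\lim_{t\uparrow T}\|u(t)\|_2^2-\|u(T)\|_2^2\ge0$ is well defined. We must show that $d=0$.

We have $\|u\|_2^2\le E_\lambda+\lambda^{-2}\|\nabla u\|_2^2$ and $E_\lambda(T)\le\|u(T)\|_2^2$. Apply (3) on $[t,T]$ and use Lemma 1. For every $\lambda>0$,
$$\|u(t)\|_2^2-\|u(T)\|_2^2\le\lambda^{-2}\|\nabla u(t)\|_2^2+C\lambda R(t)+2\int_t^T\big(\|\nabla u\|_2^2+\|f\|_2\|u\|_2\big),$$
where $C$ depends on $\sup\|u\|_2$. The last integral is independent of $\lambda$ and tends to zero as $t\uparrow T$.

If $d>0$, optimizing in $\lambda$ gives
$$d/2\le C\big(R(t)\|\nabla u(t)\|_2\big)^{2/3}$$
for a.e. $t$ near $T$. Since $\|\nabla u\|_2\in L^2(0,T)$ and $R$ is nonincreasing, we get $1/R\in L^2(0,T)$. This contradicts the hypothesis.

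Finally, $\|u\|_3^3\le C\|u\|_r^{r/(r-2)}$ by interpolation with $L^2$. So (2) gives $R(t)^2\le C(T-t)|\log(T-t)|$, and the integral diverges. ∎

*Proof of Theorem B.* Suppose (E) fails on $[s,t]$. By (3), $\int_s^t\Pi_\lambda$ has a nonzero limit as $\lambda\to\infty$. Put
$$e_\lambda(t)=\frac{\int_{|\xi|\ge\lambda/8}|\hat u(t)|^2d\xi}{\sup\|u\|_2^2}\in[0,1],\qquad\tau_\lambda=\int_0^Te_\lambda\,dt .$$
Then $\int_0^\infty\lambda\tau_\lambda\,d\lambda<\infty$, because $\nabla u\in L^2_tL^2_x$.

By Lemma 1 and the bathtub principle, there are $c_0,\lambda_0>0$ such that
$$c_0\le\lambda\int_0^T\|u\|_{\dot B^0_{\infty,\infty}}e_\lambda\,dt\le\lambda\,G(\tau_\lambda)\qquad(\lambda\ge\lambda_0).$$
As $G$ is nondecreasing, $|\{\tau:c_0/G(\tau)>\lambda\}|\le\tau_\lambda$ for these $\lambda$. Hence
$$\int_0^T(c_0/G)^2d\tau\le T\lambda_0^2+2\int_0^\infty\lambda\tau_\lambda\,d\lambda<\infty,$$
a contradiction. ∎

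## 3. Doubling the speed of a layer

### 3.1. Conventions

Write $X=(x,z)\in\mathbb R^2\times\mathbb R$. We identify horizontal vectors with complex numbers, so that $e_1=1$ and $e_2=i$. The Euler residual is
$$\mathcal R(u,p)=\partial_tu+u\cdot\nabla u+\nabla p .$$

A *flow of size $K\ge1$* is a pair $(u,p)$ on $\mathbb R^3\times[0,\tau]$, with $\tau\le K$, such that:

* $u$ is divergence free and Lipschitz in $(X,t)$, and $p$ is measurable and Lipschitz in $X$;
* $u$ and $p$ vanish for $|z|\ge K$;
* $|u|,|\nabla u|,|\partial_tu|,|p|,|\nabla p|\le K$.

The flow is *compact* if it is supported in $[-K,K]\times[0,1]\times[-K,K]$. It *leads from $U$ to $U'$ with error $e$* if
$$\|u(0)-U\|+\int_0^\tau\|\mathcal R(u,p)\|\,dt+\|u(\tau)-U'\|\le e .$$

In Sections 4 and 5 the norm is that of $L^2(\mathbb R^3)$. In this section it is
$$\|F\|_*=\sup_{\mathcal D}\|F\|_{L^2(\mathcal D\times\mathbb R)},$$
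where $\mathcal D$ runs over horizontal discs of area one. For $F=F(z)$ this is the $L^2(\mathbb R)$ norm. If $F$ depends only on $z$ and one horizontal coordinate, and has period at most $1$ in the latter, then $\|F\|_*^2$ is at most $C$ times the period average of $\int|F|^2dz$.

For an integer $N\ge2$, an *$N$-profile* is a function $U:\mathbb R\to\mathbb C$ with $|U|\le N$ that vanishes outside $[-N,N)$ and is constant on each *cell* $[j/N,(j+1)/N)$. We regard it as the horizontal shear flow $U(z)$.

Given $N$ and a tolerance $0<\epsilon\le\frac12$, a quantity is *moderate* if it is at most $(N/\epsilon)^C$ with $C$ absolute. A cutoff with transition width $\sigma$ always takes values in $[0,1]$ and has $l$-th derivatives $O(\sigma^{-l})$.

We use two operations repeatedly.

**Concatenation.** Suppose $n$ flows of size $K$ lead from $U_0$ to $U_1$, from $U_1$ to $U_2$, and so on. Join consecutive end states by linear interpolation over a time $\sigma\le1$, with $p=0$. The integrated norm of $\partial_tu$ over a junction is the distance between the two states. The resulting flow has size $CnK/\sigma$, and its error exceeds the sum of the errors by at most $CnK^3\sigma$. The same holds for compact flows in $L^2$. Thus moderately many flows of moderate size can be joined into one of moderate size, with negligible extra error.

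**Padding.** Suppose $(u,p)$ is given only for $z$ in an interval $J$. Suppose also that on each boundary plane $p=0$ and $u$ is a constant horizontal vector. Extend it by $p=0$ and a steady piecewise linear shear flow. This adds no residual. The extension can be taken $\epsilon$-close outside $J$ to any given $N$-profile, with moderate bounds.

### 3.2. Permuting layers

**Lemma 2.** *Let $U'$ be obtained from an $N$-profile $U$ by permuting the cells in $[-N,N)$. Then a flow of moderate size leads from $U$ to $U'$ with error $\epsilon$.*

*Proof.* The permutation is a product of at most $4N^4$ adjacent transpositions, so it suffices to treat one. After a translation, $U=a$ on $[-d,0)$ and $U=b$ on $[0,d)$, where $d=1/N$. Choose a horizontal unit vector $\mathbf n\perp b-a$, and put $s=\mathbf n\cdot(x-at)$.

Let $\sigma<d/10$. Choose smooth functions as follows.

* $H$ increases from $0$ to $1$ on $[-\sigma,\sigma]$ and is constant on each side.
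* $\chi\in C_c^\infty(-d,d)$ equals $1$ for $|z|\le d-\sigma$.
* $g$ is a smoothed $1$-periodic square wave of mean zero. It satisfies $|g|\le d-3\sigma$, with equality outside a set of measure $\sigma$ per period.

Let $\Gamma$ be the mean-zero primitive of $g$. The field
$$w=-\Gamma(s)\chi'(z)\,\mathbf n+g(s)\chi(z)\,e_3$$
is divergence free. For $|z|\le d$ and $0\le t\le1/\kappa$, define
$$u=a+(b-a)H\big(z-\kappa t\,g(s)\big)+\kappa w,$$
$$u'=b+(a-b)H\big(z+(1-\kappa t)g(s)\big)+\kappa w .$$
Both fields are divergence free, because $(b-a)\cdot\nabla s=0$.

In the variables $(s,z,t)$, the material derivative of either field is $\partial_t+\kappa w\cdot\nabla$. It annihilates the factor $H(\cdots)$, because $w=ge_3$ wherever $H'(\cdots)\ne0$. With $p=0$, both residuals therefore equal $\kappa^2w\cdot\nabla w$.

Apart from the term $\kappa w$, and outside a set of $(s,z)$-area $O(\sigma)$ per period,
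$$u(0)=U,\qquad u(1/\kappa)=a1_{\{g>0\}}+b1_{\{g<0\}}=u'(0),\qquad u'(1/\kappa)=U'.$$
Pad both flows and concatenate them. The error is at most $CN\sigma^{1/2}+\kappa(N/\sigma)^C+\epsilon/2$. Choose $\sigma$ and then $\kappa$, both with moderate reciprocals. ∎

### 3.3. Exchanging particles between opposite streams

For $0<\eta\le1/100$, let $\vartheta$ be the $1$-periodic function that equals $1_{[0,\eta)}-1_{[1/2-\eta,\,1/2)}$ on $[0,1)$.

**Lemma 3.** *There are a smooth $1$-periodic function $A$ and a Lipschitz function $\theta(\xi,y,s)$ on $\mathbb T^2\times[0,1]$, with $\|A\|_{C^2}+\operatorname{Lip}\theta\le\eta^{-C}$, such that:*

1. *$0\le A\le1$, and $A(\xi)=1$ when $\operatorname{dist}(\xi,\mathbb Z)\ge\eta^6$;*
2. *$|\theta|\le1$, and $\theta=0$ for $y\in\mathbb Z$;*
3. *$\partial_s\theta+b\cdot\nabla\theta=0$, where $b=(\partial_y\psi,-\partial_\xi\psi)$ and $\psi=A(\xi)\sin(2\pi y)/2\pi$;*
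4. *$\|\theta(0)-\vartheta(y)\|_{L^2(\mathbb T^2)}+\|\theta(1)+\vartheta(y)\|_{L^2(\mathbb T^2)}\le C\eta^{3/2}$.*

*Proof.* Fix a smooth even function $A_0$ with $A_0(r)=r^2$ near $0$, $A_0'>0$ on $(0,1)$, and $A_0=1$ on $[1,\infty)$. Then $|A_0'|\ge c_0A_0$ wherever $A_0\le\frac12$. Put $\sigma=\eta^6$ and $A(\xi)=A_0(\xi/\sigma)$ for $|\xi|\le\frac12$. The set
$$\Omega=\{0<\xi<1,\ 0<y<\tfrac12,\ \eta^3\le A(\xi)\sin2\pi y\le\tfrac14\}$$
is invariant under the flow of $b$.

*Speed.* On $\Omega$ we have $A\ge\eta^3$. At each point either $|\cos2\pi y|\ge\frac12$, or else $\sin2\pi y\ge\frac12$ and $A\le\frac12$. In both cases $|b|\gtrsim\eta^3$. The same bound holds for $(A_0\cos2\pi y,\,-A_0'\sin(2\pi y)/2\pi)$, which is the field $b$ near $\xi=0$ in the variables $(\xi/\sigma,y,s/\sigma)$.

*Streamlines.* Each streamline in $\Omega$ is a closed curve. It has two straight segments $\sigma\le\xi\le1-\sigma$, at heights $y_0$ and $\frac12-y_0$, traversed with velocities $\pm\cos2\pi y_0$. They are joined by two turns. In the rescaled variables, a turn consists of two monotone arcs in a unit box. It therefore takes time at most $C\sigma\eta^{-3}=C\eta^3$.

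*The scalar.* Choose $\theta(0)$ supported in $\Omega\cap\operatorname{supp}\vartheta$, bounded by $1$, with Lipschitz constant $C\eta^{-3}$, and equal to $\vartheta$ outside a set of area $O(\eta^3)$. Transport it by $b$.

On the straight segments in $\operatorname{supp}\vartheta$ the speed is $1-O(\eta^2)$. Hence a particle that starts there, with $\operatorname{dist}(\xi,\mathbb Z)\ge C\eta^2$, makes exactly one turn during $0\le s\le1$. It ends on the opposite segment, where $\vartheta$ has the opposite sign. The excluded particles fill an area $O(\eta^3)$. Since the flow preserves area, statement 4 follows.

*Lipschitz bound.* Let $\dot v=(\nabla b)v$ along a trajectory in $\Omega$. Write $v=\alpha b+\alpha'\nu$ with $\nu=\nabla\psi/|\nabla\psi|^2$. The coefficient $\alpha'=v\cdot\nabla\psi$ is constant, and $b$ itself solves the variational equation. Hence $\dot\alpha\,b=\alpha'((\nabla b)\nu-\dot\nu)$, which gives
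$$|\dot\alpha|\le C|\alpha'|\,\|\nabla b\|_\infty|b|^{-2}.$$
So on $\Omega$ the flow maps for $|s|\le1$ have derivatives at most $\eta^{-C}$. This bounds $\nabla\theta$, and the transport equation then bounds $\partial_s\theta$. ∎

### 3.4. Colliding layers

**Lemma 4.** *Suppose an $N$-profile $U$ takes the values $c+v$ and $c-v$ on two cells in $[-N,N)$, with $|v|\ge1/N$. Let $U'$ be obtained by replacing these values with $c+iv$ and $c-iv$, in either order. Then a flow of moderate size leads from $U$ to $U'$ with error $\epsilon$.*

*Proof.* Rotate the horizontal axes so that $v=\rho(1+i)$ with $\rho>0$. Let $m\ge10$ be an even integer and let $\mu$ be a multiple of $Nm$. Put
$$\eta=m^{-2},\qquad\delta=\frac1{Nm},\qquad J=[N,N+\delta],\qquad k=\mu^2 .$$
We shall pass the two cells, in small batches, through the thin layer $J$.

Choose a $1$-periodic function $\omega$, constant on the intervals of the grid $\eta^2\mathbb Z$, such that $|\omega(y)-\cos2\pi y|\le C\eta^2$ and $\omega=\vartheta$ wherever $\vartheta\ne0$. On $J$ put
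$$Q^\pm(z)=c+\rho\big(\omega(kz)\pm i\vartheta(kz)\big).$$
Call the two sets $\{z\in J:\vartheta(kz)=\pm1\}$ the *slots*. Each has measure $\eta\delta=1/(Nm^3)$. On the slots, $Q^+$ takes the values $c\pm v$ and $Q^-$ takes the values $c\mp iv$. Elsewhere in $J$ the two profiles agree.

*Step 1: from $Q^+$ to $Q^-$.* First let $c=0$ and $\rho=1$. Take a cutoff $\chi$ supported in the interior of $J$ and equal to $1$ at distance at least $\eta^3\delta$ from its ends. For $0\le t\le1/\mu$ put
$$a=\chi(z)A(\mu x_1),\qquad\Psi=\frac{a\sin2\pi kz}{2\pi k},\qquad u=(\partial_z\Psi,\ \Theta,\ -\partial_1\Psi),\qquad p=-\frac{a^2}2 .$$
Here $\Theta=\theta(\mu x_1,kz,\mu t)$ on each period $[j/k,(j+1)/k]$ on which $\chi\equiv1$, and $\Theta=0$ elsewhere. Nothing depends on $x_2$, so $u$ is divergence free. By Lemma 3, $\Theta$ is Lipschitz and the second component of $\mathcal R$ vanishes.

Let $M$ denote bounds of the form $(Nm)^C$, independent of $\mu$. We have
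$$u_1=a\cos2\pi kz+\frac{\partial_za}{2\pi k}\sin2\pi kz,\qquad u_3=-\frac{\partial_1a}{2\pi k}\sin2\pi kz .$$
These components do not depend on time, and
$$u\cdot\nabla u_1=a\,\partial_1a\,(\cos^22\pi kz+\sin^22\pi kz)+O(M\mu/k),$$
$$u\cdot\nabla u_3=O(M\mu^2/k).$$
The leading term $a\,\partial_1a$ is cancelled by $\partial_1p$, and $\partial_zp=O(M)$. Thus $|\mathcal R|\le M$, during a time $1/\mu$.

By statements 1 and 4 of Lemma 3, the flow leads from $Q^+$ to $Q^-$ in $J$ with error $C\eta^{3/2}\delta^{1/2}+M/\mu$. Choose $\mu\le(Nm)^C$ so that the first term dominates.

For general $c$ and $\rho$, use $c+\rho u(x-ct,z,\rho t)$ and $\rho^2p(x-ct,z,\rho t)$. This multiplies the error by $\rho\le N$. The flow can be padded. So $Q^+$ can be changed to $Q^-$, leaving the profile outside $J$ as it is, with error $CNm^{-3}\delta^{1/2}$.

*Step 2: batches.* Modify $U$ by giving it the common values of $Q^\pm$ on the part of $J$ outside the slots. This changes it by at most $CN\delta^{1/2}$ in norm. Now repeat the following $m^3$ times.

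1. Exchange an untreated fraction $m^{-3}$ of each of the two cells with the corresponding slot.
2. Apply Step 1.
3. Move the contents of the slots back into the vacated parts of the two cells, in the desired order.

All profiles that occur are $m^4k$-profiles, so Lemma 2 performs the exchanges. We use it with tolerance $\epsilon/(10m^3)$.

The final profile is within $CN\delta^{1/2}$ of $U'$. The total error is at most $CN\delta^{1/2}+\epsilon/2$. This is at most $\epsilon$ for a moderate $m$, and then all sizes and the number of operations are moderate. ∎

**Proposition 5.** *For $0<\epsilon\le\frac12$, a flow of size $\epsilon^{-C}$ leads from $1_{[0,1)}(z)\,e_1$ to $2\cdot1_{[0,1/4)}(z)\,e_1$ with error $\epsilon$.*

*Proof.* The following four replacements, and their inverses, are collisions as in Lemma 4:
$$\{2v,0\}\to\{(1+i)v,(1-i)v\},\qquad\{(1\pm i)v,0\}\to\{v,\pm iv\},\qquad\{iv,-iv\}\to\{v,-v\}.$$
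Together they turn four cells with values $2v,0,0,0$ into cells with values $v,v,v,-v$. This preserves $\int U$ and $\int|U|^2$.

Let $n$ be the least integer with $2^{-n/2}\le\epsilon/2$, and let $N=4^{n+1}$. Apply this operation repeatedly to each of the two given $N$-profiles, until all nonzero values are $\pm2^{-n}$. Both results have $\int|U|^2=1$. They therefore occupy a set of measure $4^n$, so there are always enough empty cells. The number of collisions is $O(N^2)$, and each satisfies the lower bound required in Lemma 4.

The integrals of the two results are $1$ and $\frac12$. Hence they are positive on sets of measure $\frac12(4^n+2^n)$ and $\frac12(4^n+2^{n-1})$. After a permutation they differ only on a set of measure $2^{n-2}$, and there by $2^{1-n}$. Their distance is then $2^{-n/2}\le\epsilon/2$.

Concatenate the first sequence of collisions, the permutation, and the inverse of the second sequence, each with tolerance $\epsilon/(CN^2)$. Since $N\le C\epsilon^{-4}$, the size is $\epsilon^{-C}$. ∎

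## 4. Finite plates

From now on errors are measured in $L^2(\mathbb R^3)$.

**Proposition 6.** *There are absolute constants $\beta\in(0,1)$ and $C$ such that the following holds for all small $h>0$ and all $\alpha_1,\alpha_2\in[\frac12,1]$. A compact flow of size $h^{-C}$ leads, with error $h^{1/2+\beta}$, from $e_11_{[0,1]^2\times[0,h]}$ to a translate of*
$$2e_1\,1_{[0,\alpha_1]\times[0,\alpha_2]\times[0,\,h/(4\alpha_1\alpha_2)]}.$$
*The translation is along $e_1$ and has length at most $h^{-C}$.*

*Proof.* We construct two compact flows, each of size $(\epsilon h)^{-C}$ and with error at most
$$C\epsilon h^{1/2}+\epsilon^{-C}h .\tag{4}$$
The proposition follows by concatenating them and taking $\epsilon$ to be a small fixed power of $h$.

Let $\chi_w\in C_c^\infty((0,1)^2)$ be a cutoff with transition width $w$. It equals $1$ on the unit square outside a set of area $O(w)$.

*Step 1: doubling the speed.* Let $(v,q)$ be the flow of Proposition 5, of size $K=\epsilon^{-C}$. We may assume $Kh\le1$. Put
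$$(v^h,q^h)=(v,q)(X/h,t/h),\qquad w=\epsilon^2K^{-8},\qquad\chi=\chi_w .$$
The function $g=\operatorname{div}(\chi v^h)=v^h\cdot\nabla\chi$ has integral zero. It is supported in $|z|\le Kh$, and $|g|+h|\nabla_{X,t}g|\le\epsilon^{-C}$.

Fix a smooth $S$ with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. Put $g_1=\int g\,dz$ and $g_2=\int g_1\,dx_2$, and define
$$r_3=\int_{-\infty}^zg-S(z)g_1,\qquad r_2=S'(z)\Big(\int_{-\infty}^{x_2}g_1-S(x_2)g_2\Big),\qquad r_1=S'(z)S'(x_2)\int_{-\infty}^{x_1}g_2 .$$
Then $\operatorname{div}r=g$, and $r$ is supported in $[0,1]^2\times[-1,1]$. Moreover $|r|\le\epsilon^{-C}h$ and $|\nabla_{X,t}r|\le\epsilon^{-C}$.

Let $u=\chi v^h-r$ and $p=\chi q^h$. Then
$$\begin{aligned}\mathcal R(u,p)={}&\chi\,\mathcal R(v^h,q^h)+(\chi^2-\chi)\,v^h\cdot\nabla v^h\\&+\big[\chi gv^h+q^h\nabla\chi-\partial_tr-r\cdot\nabla(\chi v^h)-u\cdot\nabla r\big].\end{aligned}$$
The flow lasts at most $Kh$. Covering a square of side $1/h$ by discs gives
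$$\|F(\cdot/h)\|_{L^2([0,1]^2\times\mathbb R)}\le Ch^{1/2}\|F\|_* .$$
The three terms therefore contribute to the error as follows.

* The first contributes $C\epsilon h^{1/2}$.
* The second is $O(K^2/h)$ on a set of volume $O(wKh)$. It contributes $CK^{7/2}(wh)^{1/2}\le C\epsilon h^{1/2}$.
* The bracket is $O(\epsilon^{-C})$ on a set of bounded volume. It contributes $\epsilon^{-C}h$.

The errors at the two ends are at most $C(\epsilon+w^{1/2})h^{1/2}+\epsilon^{-C}h$. So this flow leads from $e_11_{[0,1]^2\times[0,h]}$ to $2e_11_{[0,1]^2\times[0,h/4]}$ with error (4).

*Step 2: reshaping in flight.* We lead $e_11_{[0,1]^2\times[0,h]}$ to a translate of $e_11_{[0,\alpha_1]\times[0,\alpha_2]\times[0,h/(\alpha_1\alpha_2)]}$, with $p=0$. The second flow is then obtained by replacing $h$ with $h/4$ and $u$ with $2u(X,2t)$.

For $0\le t\le1/\epsilon$, put $a_j=1-(1-\alpha_j)\epsilon t$. Consider the planar motion $x=(t+a_1\xi_1,\ a_2\xi_2)$. Let $b(x,t)$ be its velocity field, and put $H(x,t)=\chi_{\epsilon^2}(\xi)^4/(a_1a_2)$. In this step $\nabla$ and $\operatorname{div}$ are horizontal. We have
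$$\partial_tb+b\cdot\nabla b=0,\qquad\partial_tH+\operatorname{div}(Hb)=0,\tag{5}$$
and $0\le H\le4$, $|\nabla H|\le C\epsilon^{-2}H^{3/4}$. On $\operatorname{supp}H$ we also have $|b-e_1|+|\nabla b|\le C\epsilon$.

Let $\delta=\epsilon^{16}$. Let $F$ be an even-kernel mollification of $y\mapsto\max(y,0)$ at scale $\delta$, so that $F(y)=\max(y,0)$ for $|y|\ge\delta$. Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. With $y=z/h$, define
$$m=F(y)-F(y-H),\qquad\Psi=h\,\zeta(z)\,m\,b,\qquad u=(\partial_z\Psi,\,-\operatorname{div}\Psi).$$
This is a compact flow, and it vanishes for $y\le-1$. For $y\ge5$ we have $m=H$, so there $u$ and $\mathcal R$ are $O(\epsilon^{-C}h)$.

For $-1\le y\le5$ we have $u=(m_yb,\,-h\operatorname{div}(mb))$. The vertical residual is again $O(\epsilon^{-C}h)$. By (5), the horizontal residual is
$$m_y(m_y-1)\,b\cdot\nabla b+\big[m_{yt}+m_y\,b\cdot\nabla m_y-m_{yy}\operatorname{div}(mb)\big]\,b .$$
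Write $F_0=F(y)$ and $F_1=F(y-H)$. Using (5) again, the bracket equals
$$F_1''\big[(F_0'-1)\,b\cdot\nabla H+(m-H)\operatorname{div}b\big]-F_0''\big[F_1'\,b\cdot\nabla H+m\operatorname{div}b\big].$$
Here $|F''|\le C/\delta$, and three further facts hold:

* $|m-H|\le C\delta$ wherever $F_1''\neq0$;
* $|m|\le C\delta$ wherever $F_0''\ne0$;
* $H\le2\delta$ wherever $F_1''(F_0'-1)\ne0$ or $F_0''F_1'\ne0$.

So the horizontal residual is $O(\epsilon^{-2}\delta^{-1/4})$. It is supported in
$$\Sigma=\{x\in\operatorname{supp}H,\ \min(|y|,|y-H|)\le\delta\},$$
which has volume $O(\delta h)$. Over the time $1/\epsilon$ it contributes $C\epsilon^{-3}\delta^{1/4}h^{1/2}=C\epsilon h^{1/2}$.

Finally, $0\le m_y\le1$, and $m_y=1_{\{0<y<H\}}$ outside $\Sigma$. Together with $|b-e_1|\le C\epsilon$ and the choice of $H$, this bounds the errors at both ends by (4). ∎

## 5. Proof of Theorem C

### 5.1. Configurations and steps

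A *configuration* with parameters $(L,h,V,N)$ is a field that equals $Ve_1$ on $N$ translates of the plate $[0,L]^2\times[0,hL]$ and vanishes elsewhere. We require that the projections of the plates to the $x_2$-axis have disjoint interiors, and that the $L^2$ norm is one:
$$NV^2L^3h=1.\tag{6}$$

Apply Proposition 6 to every plate, after translation and the scaling $u\mapsto Vu(X/L,Vt/L)$. The $N$ flows are supported in slabs with disjoint interiors, so their residuals add. By (6), the total error is at most
$$N^{1/2}VL^{3/2}h^{1/2+\beta}=h^\beta .$$

We use three kinds of step. Each produces a new configuration. In a split, each resulting box is regarded as two plates side by side.

| Step | $(\alpha_1,\alpha_2)$ | New parameters | Factor gained by $VL$ |
|---|---|---|---|
| split | $(\frac12,1)$ | $(L/2,\ h,\ 2V,\ 2N)$ | $1$ |
| contraction | $(4^{-1/3},4^{-1/3})$ | $(4^{-1/3}L,\ h,\ 2V,\ N)$ | $2^{1/3}$ |
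| flattening | $(1,1)$ | $(L,\ h/4,\ 2V,\ N)$ | $2$ |

### 5.2. Smoothing

Work in units $L=V=1$, and let $K=h^{-C}$ be the size of the flows in a step. Extend $u$ constantly in time beyond the ends of its interval $[0,\tau]$, with $p=0$ there. Mollify in space-time at scale $\rho=h^2K^{-3}$, and restrict to $[-2\rho,\tau+2\rho]$. We have
$$\mathcal R(u_\rho,p_\rho)-\mathcal R(u,p)_\rho=u_\rho\cdot\nabla u_\rho-(u\cdot\nabla u)_\rho=O(K^2\rho).$$
The support has volume $O(NK^2)$, so the error grows by at most $CN^{1/2}K^3\rho$. In the original units the error remains $O(h^\beta)$. The new flow is smooth. Near both ends of its interval, $u$ is independent of time and $p=0$.

Join the final state of each step to the initial state of the next by a convex interpolation that is smooth in time and constant near its ends, with $p=0$. The two states are $O(h^\beta)$ apart in $L^2$. If the junction lasts $h^{C'}L/V$ with $C'$ large, its nonlinear term also contributes $O(h^\beta)$. We count the junction as part of the preceding step.

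Any sequence of steps now gives a smooth pair $(u,p)$. In units $L=V=1$, all the relevant bounds are powers of $1/h$. Using (6), we obtain an absolute integer $D\ge1$ such that, during a step that starts from $(L,h,V,N)$,
$$\text{duration}\le h^{-D}L/V,\qquad\|u\|_\infty\le h^{-D}V,\qquad|\operatorname{supp}u(t)|\le h^{-D}V^{-2},\tag{7}$$
$$\|\Delta u\|_2\le h^{-D}L^{-2},\qquad\|\mathcal R\|_2\le h^{-D}V/L,\qquad\int\|\mathcal R\|_2\,dt\le Ch^\beta.\tag{8}$$
Moreover, the supports of $u$ and $p$, and the new plates, lie within distance $h^{-D}L$ of the old plates.

Define $f=\mathcal R(u,p)-\Delta u$, so that (1) holds. By (7) and (8), in each step
$$\int\|f\|_2\,dt\le Ch^\beta+\frac{h^{-2D}}{VL}.\tag{9}$$

### 5.3. The schedule

Fix a large integer $j_0$. Start with
$$N=1,\qquad h=4^{-j_0},\qquad L=h^{4D+1},\qquad VL=h^{-2D-1},$$
which satisfies (6). Let $n=12D+6$. For $j\ge j_0$, *epoch $j$* consists of $m_j$ splits, then $n$ contractions, then one flattening. The numbers $m_j$ are chosen below.

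Every step in epoch $j$ starts with $h=4^{-j}$. Each epoch multiplies $VL$ by $2\cdot4^{2D+1}$. Hence at every step
$$h^{-2D-1}\le VL\le Ch^{-2D-2}.\tag{10}$$
By (9) and the lower bound in (10),
$$\|f\|_{L^1_tL^2_x}\le C\sum_{j\ge j_0}(m_j+n+1)\,4^{-\beta j}.$$
We shall take $m_j=\lceil2^{\beta j}\rceil$ or $m_j$ constant. In either case the right side is at most $\varepsilon$ for large $j_0$.

Number the steps $k=0,1,\dots$. Among $l$ consecutive steps, at most $1+l/n$ are flattenings. Therefore
$$h_{k+l}^{-D}\le C2^{l/6}h_k^{-D},\qquad L_{k+l}\le C2^{-l/2}L_k,\qquad V_{k+l}=2^lV_k .$$
It follows that $\sum_kh_k^{-D}L_k<\infty$, so all supports lie in a fixed compact set. By (7), the total time $T$ is finite and $|\operatorname{supp}u(t)|\to0$ as $t\uparrow T$. During step $k$,
$$T-t\le Ch_k^{-D}L_k/V_k\le C2^{-k}.\tag{11}$$

The solution is smooth for $t<T$, so (E) holds there. This gives $\|u(t)\|_2\le\|u(0)\|_2+\varepsilon$, then $\nabla u\in L^2_tL^2_x$, and then the existence of $\lim_{t\uparrow T}\|u(t)\|_2$. At the start of step $k$ we have $\|u\|_2=1+O(h_k^\beta)$, so the limit is $1$. Since $|\operatorname{supp}u(t)|\to0$, we also have $u(t)\rightharpoonup0$. This proves the first part of Theorem C.

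### 5.4. The rates

By (7), (10) and (11),
$$(T-t)^{1/2}\|u(t)\|_\infty\le Ch^{-3D/2}(VL)^{1/2}\le Ch^{-4D}.\tag{12}$$

**(a)** Take $m_j=\lceil2^{\beta j}\rceil$. In epoch $j>j_0$ we have $k\ge m_{j-1}$. By (11), for $t$ near $T$,
$$h^{-1}=4^j\le C|\log(T-t)|^{2/\beta}.\tag{13}$$
Now (12) gives (a) with $\Lambda=8D/\beta$.

**(b)** Take the same $m_j$, but replace every split by a contraction. Everything in §5.3 remains valid except the upper bound in (10), which was not used there. Estimate (13) also remains valid.

Now $N=1$ at every step, so the supports shrink to a point $X_0$. Hence $|u(t)|^2dX\to\delta_{X_0}$. By (6), (7) and (11),
$$(T-t)^{3/5}\|u(t)\|_\infty\le Ch^{-8D/5}(V^2L^3)^{1/5}=Ch^{-(8D+1)/5}\le Ch^{-4D}.$$
Together with (13), this gives (b).

**(c)** Take $m_j=m$, where $8D/m\le\gamma-\frac12$. In epoch $j$ we have $k\ge m(j-j_0)$. So (11) gives $h^{-4D}\le C(T-t)^{-8D/m}$, and (12) yields $\|u(t)\|_\infty\le C(T-t)^{-\gamma}$.

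The ratio $V/L$ grows by a factor of at most $4$ in each step. By (8) and (10), in epoch $j$ we have $\|f(t)\|_2\le2h^{-D}V/L\le C2^{C_mj}$. Therefore
$$\int_0^T\|f\|_2^q\,dt\le C\sum_j2^{(q-1)C_mj}\,4^{-\beta j},$$
which is finite for $q>1$ close to $1$. This completes the proof of Theorem C. ∎
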